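\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aut}{\mathrm{Aut}}
\title{On the uniqueness of the OA(1536,13,2,7):\\ a proof without computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a computer-free proof of Krotov's theorem that the orthogonal array
OA$(1536,13,2,7)$ is unique up to equivalence. We determine the support of
its Fourier transform and recover the array from it. The same argument gives
the order $480$ of the automorphism group, the orbits on the array and on its
complement, and the kernel.
\end{abstract}

\section{Introduction}

A binary orthogonal array of length $13$ and strength $7$ has at least $1536$
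rows \cite{Fri,Bie}. Fon-Der-Flaass \cite{FDF1} constructed one of this size
in the language of equitable partitions. Krotov \cite{K13} proved its
uniqueness by an exhaustive search, which took about one core-year and passed
through more than $10^8$ inequivalent partial solutions. The later
classification \cite{K12} of a family containing the projections of this array
is also computational. We know of no earlier proof that can be checked by hand.

In this paper, we give such a proof (Theorem~\ref{th}). The array is encoded
by $5$-sets of coordinates with integer coefficients whose squares sum to
$156$. Counting points in small faces shows that the sets through three given
coordinates form cycles and isolated edges, and the sets with odd coefficients
through two given coordinates form a small surface. This leaves only one
system of $5$-sets. The only outside result we use is that a connected closed
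surface has Euler characteristic at most $2$, with equality only for the sphere.

Treating Fourier coefficients as a design goes back to Fon-Der-Flaass
\cite{FDF3} and Krotov and Vorob'ev \cite{KV}, who did so in the $12$-cube.
The facts in Section~\ref{s:F} are essentially known and are reproved for
completeness. The support that we reach in Lemma~\ref{l:all} was computed for
the known array in \cite{K13}.

Section~\ref{s:def} fixes the notation, and Section~\ref{s:F} introduces the
Fourier coefficients. Their support is found in Section~\ref{s:class}. We
reconstruct the array in Section~\ref{s:rep} and prove the theorem in
Section~\ref{s:res}.

\section{Definitions}\label{s:def}

\begin{definition}[the cube and forms]
The \emph{$n$-cube} has vertex set $\{\pm1\}^n$, with two vertices adjacent if
they differ in one coordinate. Its automorphisms are the signed permutations
of coordinates. For a set $A$ of coordinates, $x^A=\prod_{i\in A}x_i$, and
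$x[A]$ is $x$ with the coordinates in $A$ negated. We write small sets without
braces, as in $x[kl]$. A \emph{form} of degree $d$ is a linear combination of
monomials $x^A$ with $|A|=d$. On the cube under consideration, $\E$ denotes
the mean, and the \emph{parity} $\chi$ is the product of all variables.
Distinct monomials are orthogonal. In particular, $\E\chi f=0$ if $\deg f<n$.
\end{definition}

\begin{definition}[orthogonal arrays]
An OA$(N,n,2,t)$ is a multiset $C$ of $N$ vertices, its \emph{points}, whose
projection to any $t$ coordinates is uniform. Equivalently, its multiplicity
function has no monomials of degrees $1,\ldots,t$. Arrays are
\emph{equivalent} if an automorphism of the cube maps one to the other. The
stabilizer of $C$ is $\Aut(C)$. The \emph{kernel} consists of the translations
$x\mapsto x[A]$ in $\Aut(C)$; the weight of such a translation is $|A|$.
\end{definition}

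\begin{definition}[faces]
For a set $K$ of coordinates, the \emph{$K$-face} $y$ is the set of vertices
with given values $y$ outside $K$. For $V\subseteq K$, let $h^K_V(y)$ be the
sum of $c^V$ over the points $c$ of $C$ in this face. Thus
$m^K=h^K_\emptyset$ counts the points. We identify a point of a $K$-face with
its restriction to $K$, and omit the superscript $K$ when it is clear.
\end{definition}

From now on, $C$ is an OA$(1536,13,2,7)$ with multiplicity function $\varphi$.
The letters $P$, $T$, $U$, $S$ denote sets of $2$, $3$, $4$, $5$ coordinates,
respectively.

\section{Connections between faces and Fourier coefficients}\label{s:F}

\begin{pro}[cf.\ \cite{Fri,Bie,Pot}]
The array $C$ has no repeated or adjacent points, every other vertex has
exactly three neighbors in $C$, and
$32\varphi-6=\chi g$ for a form $g=\sum_S a_Sx^S$ of degree $5$.
\end{pro}
\begin{proof}
The adjacency operator $M$ multiplies monomials of degree $d$ by $13-2d$.
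Since $\E\varphi=3/16$ and the nonconstant monomials of $\varphi$ have degree
at least $8$,
\[
0\le \E(\varphi\, M\varphi)\le 13\cdot\tfrac9{256}-3\bigl(\E\varphi^2-\tfrac9{256}\bigr)
=3\,\E(\varphi-\varphi^2)\le0 .
\]
So equality holds throughout. The only nonzero degree is $8$, and
$M\varphi=3-3\varphi$.
\end{proof}

We call $S$ a \emph{block} if $a_S\ne0$, and $a_S^2$ its \emph{weight}. The
\emph{link} of $K$ consists of the sets $S\setminus K$ for the blocks
$S\supseteq K$, with coefficients $a_S$. Put
$g_K=\sum_{S\supseteq K}a_Sy^{S\setminus K}$ and
$\lambda_K=\sum_{S\supseteq K}a_S^2=\E g_K^2$. Summing over a $K$-face gives
\begin{equation}\label{eq:h}
m^K=2^{|K|-5}(6+\chi g_K),\qquad
h^K_V=2^{|K|-5}\chi\!\!\sum_{S\cap K=K\setminus V}\!\! a_Sy^{S\setminus K}\quad(V\neq\emptyset).
\end{equation}

The last equality below is a case of the uniformity theorem of \cite{KV}. We
prove it by a vanishing third moment, as in \cite{FDF2,Kha}.

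\begin{pro}
The $a_S$ are integers, $g_T\equiv2\pmod4$, and $\chi g_P\in\{-6,2,10\}$.
Moreover, $\lambda_\emptyset=156$, $\lambda_i=60$ for each coordinate $i$, and
$\lambda_P=20$.
\end{pro}
\begin{proof}
The first sentence follows from \eqref{eq:h} and $m^P\le2$. The functions
$\chi g$ and $\chi g_i$ have mean $0$ and values in $\{-6,26\}$ and
$\{-6,10\}$, which gives $156$ and $60$. Finally, $u=\chi g_P$ satisfies
$u^3-6u^2-52u+120=0$, and $\E u=\E u^3=0$ because $\deg g_P^3\le9<11$.
\end{proof}

\section{Classification of the blocks}\label{s:class}

The classification has four steps.
\begin{enumerate}
\item (Section~\ref{s:1}.) Every $4$-set lies in at most two blocks.
\item (Section~\ref{s:2}.) Most large links of triples are impossible.
\item (Section~\ref{s:3}.) Some block has coefficient $\pm2$.
\item (Section~\ref{s:4}.) Such a block forces the shape of all the others.
\end{enumerate}

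\subsection{Single and double blocks}\label{s:1}

Let $S$ be a block, and let $\nu_k$ be the total weight of the blocks meeting
$S$ in exactly $k$ coordinates. Since $m^S=6+a_S\chi$, half of the $S$-faces
are \emph{light}, with $6-|a_S|$ points, and half are \emph{heavy}, with
$6+|a_S|$. We call $S$ \emph{single} if $|a_S|=1$ and \emph{double} if
$|a_S|=2$, and use the same words for members of links.

\begin{lemma}\label{l:block}
Every block $S$ is single or double.
\begin{itemize}
\item[\rm(a)] If $S$ is double, then $\nu_0=\nu_4=0$ and $\nu_3=32$. On each
light face, exactly two pairs $p\subset S$ have $h_p\ne0$. They are disjoint,
and $h_p=\pm4$ for both.
\item[\rm(b)] If $S$ is single, then $\nu_0\le5$, $\nu_4=5$, and
$\sum_{T\subset S}\lambda_T\ge60$. Moreover, $h^S_S$ is a sum of $\nu_0$
monomials with coefficients $\pm1$.
\item[\rm(c)] A $4$-set lies in no block, in one double block, or in two
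single blocks.
\end{itemize}
\end{lemma}
\begin{proof}
Sum $1-k+\binom k2$, where $k=|S\cap S'|$, over the blocks $S'$ with their
weights:
\begin{equation}\label{eq:56}
\nu_0+\nu_3+3\nu_4+6a_S^2=156-5\cdot60+10\cdot20=56 .
\end{equation}
On an $S$-face put $N_r=\sum_{|V|=r}h_V^2$. By \eqref{eq:h}, $N_1$, $N_2$,
$N_5$ have degree less than $8$, so their means over the light faces (and over
the heavy ones) are $\nu_4$, $\nu_3$, $\nu_0$. An ordered pair of points
contributes to them as follows.
\[
\begin{array}{c|rrrrr}
\text{distance}&0&2&3&4&5\\\hline
N_1&5&1&-1&-3&-5\\
N_2&10&-2&-2&2&10\\
N_5&1&1&-1&1&-1
\end{array}
\]
If the face has $d$ unordered pairs at distance $2$, we get
\[
3N_1+N_2+N_5=32m-6m^2+16d,\qquad N_1+N_5\le8m-2m^2+8d .
\]
By the equality and \eqref{eq:56}, the mean of $d$ over the light faces is
$5-\frac52|a_S|$. Hence $|a_S|\le2$. The inequality gives $\nu_0+\nu_4=0$ for
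a double block and $\nu_0+\nu_4\le10$ for a single one.

On a light face of a double block, each coordinate is balanced on the four
points. So $h_{ij}=\pm4$ if coordinates $i$ and $j$ are proportional there,
and $h_{ij}=0$ otherwise. Since $N_2=32$ and proportionality is transitive,
(a) follows.

Let $S$ be single and $U\subset S$. By (a), all blocks that contain $U$ or
miss $S$ are single. Thus $g_U=\sum_{j\in J}\pm y_j$, where $|J|$ is even
because $m^U$ is an integer. This applies to every $4$-subset of a single
block, so each block $U\cup j$, $j\in J$, has $\nu_4\ge|J|+3$ and
$\nu_0\le7-|J|$. In particular, $|J|\le6$.

Suppose that $|J|\ge4$, and fix the variables in $J$ so that $g_U=4$. Then
$m^U$ is $5$ or $1$, according to the parity of the remaining variables $z$.
Five points in a $4$-dimensional face have equal parity. Indeed, the four
non-neighbors of a point that have the opposite parity share a neighbor, so at
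most three of them lie in $C$; and two points of equal parity have at most two
such non-neighbors in common. So the quartic form $h=h^U_U$ is $\pm5$ when
$m^U=5$.

At such a face $y$, negating a positive term of $g_U$ leaves $2$ points.
Hence $|h^{U\cup j}_{U\cup j}|=|h(y)-h(y[j])|\ge3$. It follows that $|J|=4$,
and each $y_j$, $j\in J$, occurs in exactly three monomials of $h$. These terms
have coefficients $\pm\frac12$ and have the sign of $h$ whenever $m^U=5$.

Consequently, as a function of the five variables $z$, $h$ equals a fixed
$\pm5z^A$ on one parity class and has values $\pm1$ on the other. So the
absolute values of its coefficients at $z^A$ and at the complementary monomial
sum to $5$ and are both at least $2$. Coefficients of degree at least $4$ in
$z$ have absolute value at most $1$, so the two degrees are $2$ and $3$. This
requires ten monomials of $h$ that involve $J$, four of which contain two
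variables from $J$. That makes $14$ occurrences, while there are only $12$.

Thus $|J|=2$, which proves (c) and $\nu_4=5$. By \eqref{eq:56},
$\sum_{T\subset S}\lambda_T=10+4\nu_4+\nu_3=65-\nu_0\ge60$.
\end{proof}

\subsection{Links of triples}\label{s:2}

By Lemma~\ref{l:block}(c), the link of $T$ is a disjoint union of double edges
and cycles of single edges. The number of single edges is even, since $g_T$ is
even. The \emph{sign} of a cycle is the product of its coefficients. As a form,
a negative $4$-cycle takes the values $\pm2$, and a positive one takes
$0,\pm4$.

We call the members of the link of a pair $P$ \emph{triangles}. The cycles of
the link of $P\cup k$ are the \emph{cycles around} $k$. For $i\in T$, an
\emph{$i$-triangle} is a triangle of the link of $T\setminus i$ that avoids
$i$. The $i$-triangles are the terms of $4\chi h^T_i$, and their total weight
is $20-\lambda_T$. A single edge $kl$ of the link of $T$ lies in exactly one
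$i$-triangle, whose third vertex we denote by $\pi_i(kl)$.

We also need the possible contents of a $T$-face.
\begin{itemize}
\item Four points form a parity class.
\item Three points form a parity class without one vertex $w$, the
\emph{hole}. Then $h_i=-w_i$, $h_{ij}=-w_iw_j$, and $h_T=3w^T$.
\item Two points are either antipodal, with $h_T=0$ and all $h_i=0$, or have
$h_T=\pm2$ and some $h_i\neq0$.
\end{itemize}
Since $m^U\le4$, the neighbors $x[k]$ of a $4$-point face $x$ are empty. A
neighbor of a $3$-point face has at most one point. This point is $w$ or is
adjacent to $w$, because $-w$ already has three neighbors in $C$.

An edge is \emph{negative at} $x$ if its term in $\chi g_T$ is negative at
$x$. By \eqref{eq:h}, the terms containing $x_k$ sum to $2(m(x)+m(x[k])-3)$.

\begin{lemma}\label{l:three}
Let $x$ be a $3$-point $T$-face, $kl$ an edge of the link, and $S=T\cup kl$.
\begin{itemize}
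\item[\rm(a)] If $kl$ is negative at $x$, then it is single, the points of
$x[kl]$ are an antipodal pair, and $h_i(x)=-a_Sa_{S'}x_\pi$ for each $i\in T$.
Here $\pi=\pi_i(kl)$ and $S'=(S\setminus i)\cup\pi$.
\item[\rm(b)] If $kl$ is double, then $x[kl]$ has $3$ points, and exactly one
$h_i$ differs at $x$ and $x[kl]$. On the $S$-face containing $x$, exactly one
pair $p\ne kl$ has $h^S_p\ne0$. It meets $kl$, and $h^S_p=\pm4$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The terms containing $x_k$ sum to $0$ or $2$, and likewise for $x_l$. So
$kl$ is single, and the faces $x,x[k],x[l],x[kl]$ have $3,0,0,2$ points.

Consider for a moment an arbitrary $S$-face. For $i\in S$ we have
$h_i^S=\pm1$. Let $M_i$ be the set of points with the minority value in
coordinate $i$; it contains $2$ of $5$ points or $3$ of $7$. For
$z_{ij}=|M_i\cap M_j|-1$ we have $4z_{ij}=h^S_ih^S_jh^S_{ij}+a_S\chi$. Hence
\[
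64\,z_{ik}z_{il}z_{kl}=\prod_{rs\in\{ik,il,kl\}}(h^S_{rs}+a_S\chi h^S_rh^S_s).
\]
This is $\chi$ times a polynomial of degree at most $6$, so its mean is $0$.
A negative value would need three disjoint sets $M$, or one that meets each of
two disjoint ones in at least two points. Both are impossible, so the product
vanishes identically.

In our face, $M_k=M_l$ consists of the two points of $x[kl]$. Thus $z_{ik}=0$,
and these points differ in every $i\in T$. Therefore $h_i(x)=h_i^S$, and
\eqref{eq:h} gives the formula.

(b) Now the four faces have $3,1,1,3$ points. Since $h^S_S=0$, the two holes
$w,w'$ have opposite parities, and so do the two lone points. Each lone point
is equal or adjacent to each hole. So the lone points are $w$ and $w'$, and
they differ in one coordinate $i$. Summing over the four faces, the only
nonzero $h_p^S$ with $p\neq kl$ is one of $h^S_{ik},h^S_{il}$, and it is $\pm4$.
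\end{proof}

Call $T$ \emph{full} if its link consists of five double edges. Then
$\lambda_T=20$, so a block containing two coordinates of $T$ contains $T$. In
particular, all $h^T_i$ vanish, and there are no $3$-point $T$-faces.

\begin{lemma}\label{l:four}
If some $T$-face has $4$ points, then $T$ is full.
\end{lemma}
\begin{proof}
Translate $C$ so that this face is $x=(1,\ldots,1)$ and $h_T(x)=4$. Write $[A]$
for $x[A]$ and $T=\{1,2,3\}$. All faces $[k]$ are empty, so the link has ten
vertices and positive coefficients. It has no odd cycle, since negating one
would give $\chi g_T=-10$. Suppose that it has $L>0$ single edges, forming
$c\le2$ cycles.

The cubic form $\chi h_i$ vanishes at $x$ and at every $[k]$. Taking first and
second differences, we see that the coefficients of the $i$-triangles through
$k$ sum to $0$, and those through $k$ and $l$ sum to $h_i[kl]$. Third
differences give
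\begin{equation}\label{eq:diff}
h_i[jkl]=2a_{(T\setminus i)\cup jkl}-h_i[jk]-h_i[jl]-h_i[kl].
\end{equation}

\emph{A coloring.} Let $j,k,l$ be consecutive on a cycle. Give $k$ the
\emph{color} $i$ if $jkl$ is an $i$-triangle. The edge $kl$ is negative at the
$3$-point face $[jk]$. By Lemma~\ref{l:three}(a),
\begin{equation}\label{eq:col}
h_i[jl]=0,\qquad
h_i[jk]=\begin{cases}\phantom{-}h_i[kl]&\text{if $k$ has color $i$,}\\
-h_i[kl]&\text{otherwise.}\end{cases}
\end{equation}
By Lemma~\ref{l:block}(b), $|4+h_T[kl]|\le5$. So $h_T[kl]=-3$, and
$h_1h_2h_3=1$ at $[kl]$, for every single edge $kl$. Hence $k$ has one or three
colors. Adjacent vertices share no color, since their edge lies in only one
$i$-triangle. So we have a proper $3$-coloring of the cycles. By
\eqref{eq:col}, each color occurs an even number of times on each cycle.

\emph{A surface.} Let the color $i$ occur $e>0$ times; then $e\in\{2,4\}$. Glue
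the single triangles of the link of $T\setminus i$ along their edges. We get a
closed surface with at most $2L$ triangles, in which a vertex has one copy for
each cycle around it. A vertex of color $i$ has a $3$-cycle around it, and
hence another odd cycle. So there are at least $L+c+e$ vertices, and the Euler
characteristic is at least $c+e$.

At most $c$ components contain a copy of $i$. They include the $L-e$
$i$-triangles on the edges of the link of $T$, so at most $e$ triangles are
left for other components. Thus $c+e\le2c+2\lfloor e/4\rfloor$. This forces
$c=2$ and equality throughout. So each cycle bounds its own disc of
$i$-triangles. Besides the copies of $i$ and the boundaries of the discs, the
surface has only one more copy, of odd degree, of each vertex of color $i$. If
$e=4$, these four copies form a separate tetrahedron.

\emph{Cycles of lengths $4$ and $6$.} Each color occurs twice on the hexagon,
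and some color $i$ occupies opposite vertices. For this $i$, the disc of the
hexagon has no inner vertex. This is clear if $e=4$. If $e=2$, the disc of the
$4$-cycle has no triangle with two boundary edges, so it needs both extra
copies. Hence the disc of the hexagon consists of two opposite corner
triangles and a quadrangle with a diagonal. An end of that diagonal has degree
$5$ and no other copy. But its number of single triangles must be even.

\emph{Two $4$-cycles and a double edge $zz'$.} Each single edge is negative at
some $3$-point face. By both parts of Lemma~\ref{l:three}, some $\pi_i$ maps it
to $z$ or $z'$. This color $i$ cannot occur, since its surface would have an
additional vertex. So, say, all $3$-triangles consist of a single edge and $z$
or $z'$, while the colors $1$ and $2$ alternate on both cycles.

Let the vertices of color $1$ be $k,k'$ on one cycle and $n,n'$ on the other.
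They span a tetrahedron of $1$-triangles, and $h_1[kk']=h_1[nn']=0$. So we can
name them so that $kk'n$ and $knn'$ have coefficient $t$, and the other two
triangles have $-t$. For any $j$ next to $k$ on its cycle, the zero sum at $k$
gives $h_1[jk]=-t$. Of the seven $2$-point neighbors of $[k]$, only $[kn]$ has
a nonzero $h_i$, namely $h_1[kn]=2t$.

Now $h_T$ is a form of degree $5$ in ten variables, so it sums to zero over the
neighbors of any face. At $[k]$ this gives $4-3-3+h_T[kn]=0$. We sum it over
the neighbors of $[kn]$.
\begin{itemize}
\item The empty faces $[k]$ and $[n]$ give $0$. So do the $2$-point faces
$[kk'n]$ and $[knn']$, where all $h_i$ vanish by \eqref{eq:diff}.
\item For $j$ next to $k$, the face $[jkn]$ has one point, and
$h_1[jkn]=-t=h_1[jk]$ by \eqref{eq:diff}. So this point is not the hole of
$[jk]$, and $h_T[jkn]=1$. The same holds for $j$ next to $n$. These four faces
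give $4$.
\item For the double block $S=T\cup zz'$ we have $h^S_S=0$. Hence
$h_T[knz]+h_T[knz']=2+h_T[knzz']\ge0$, as $[knzz']$ has two points.
\end{itemize}
The sum is positive, a contradiction.
\end{proof}

Thus $|g_T|\le6$ if $T$ is not full. The \emph{spread} (maximum minus minimum)
of $g_T$ is then at most $12$. It is the sum of the spreads of the components,
which are listed below; all other cycles have larger spread.
\begin{equation}\label{eq:spread}
\begin{array}{r|l}
4&\text{double edge, $3$-cycle, negative $4$-cycle}\\
8&\text{positive $4$-cycle, $5$-cycle, negative $6$-cycle}\\
12&\text{positive $6$-cycle, $7$-cycle, negative $8$-cycle}
\end{array}
\end{equation}

\begin{lemma}\label{l:ten}
If the link of $T$ has ten vertices, then $T$ is full.
\end{lemma}
\begin{proof}
Otherwise, by \eqref{eq:spread}, the link is a negative $4$-cycle
$Z=(j,k,l,n)$ together with a $6$-cycle, two $3$-cycles, or a $4$-cycle and a
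double edge. Since $\E\chi g_T=\E(\chi g_T)^3=0$, the values $6$ and $-6$ of
$\chi g_T$ are equally frequent. So there are $16(\lambda_T-4)\ge96$ faces
with $3$ points. Each has one negative edge in $Z$ and one, $e$, outside $Z$.
If the first is $jk$, then $x$ has two \emph{partners} $x[kl]$ and $x[nj]$.
These are $3$-point faces with negative edges $ln$ and $e$.

Suppose that $\pi_i(e)\in Z$. By Lemma~\ref{l:three}(a), negating $Z$ changes
$h_i$ at $x$ and at its partners. So $\pi_i(jk),\pi_i(ln)\in Z$. After
renaming, $jkl$ and $jln$ are $i$-triangles. In the link of $T\setminus i$
there are now $3$-cycles around $k$ and $n$, so each lies in at least three
more single triangles. There are $4$-cycles of opposite signs around $j$ and
$l$. If the one around $j$, say, is positive, then $j$ lies in more triangles,
of total weight at least $4$.

All these new triangles avoid $i$, and the only pair from $Z$ they can contain
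is $kn$. So they weigh at least $(3+3-2)+4=8$, while $18-\lambda_T\le8$ is
available. Hence $\lambda_T=10$, two of them contain $kn$, and the rest stand
on the six edges outside $Z$. The four through $j$ then give a $4$-cycle among
these edges, which is impossible.

So $\pi_i(e)\notin Z$ for all $i$, and partners have the same hole. Some edge
$kl$ of $Z$ accounts for at least $24$ pairs of partners. For $S=T\cup kl$,
each such pair gives a heavy face with $|h^S_S|\ge5$. As $h^S_S$ is odd on all
$128$ heavy faces, $\nu_0\ge1+24\cdot24/128>5$, contrary to
Lemma~\ref{l:block}(b).
\end{proof}

\begin{lemma}\label{l:two}
If the link of $T$ has two double edges, then $T$ is full.
\end{lemma}
\begin{proof}
Otherwise $g_T=2(b_1+b_2+b_3)$, where the $b_r$ take the values $\pm1$,
$b_1,b_2$ are double edges, and $b_3$ is a double edge or a negative $4$-cycle.
The product $\rho=\chi b_1b_2b_3$ is a quartic form free of the variables of
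$b_1,b_2$, and $m$ is odd exactly when $\rho=1$.

Let $T=\{1,2,3\}$. The cubic forms $\gamma_i=\chi h_i$ have
$\E\gamma_i^2=(20-12)/16=\frac12$. So $\gamma_i=\pm1$ where $\rho=1$, and
$\gamma_i=0$ elsewhere; in particular, $\gamma_i=\rho\gamma_i$. Where $\rho=1$
we have $h_{ij}=(2-m)h_ih_j$, so there the quartic form $\eta_{ij}=2\chi h_{ij}$
equals $\gamma_i\gamma_j(b_1b_2b_3-b_1-b_2-b_3)$. If
$\gamma_1\gamma_2=u_1u_2$, where $u_r$ is a signed variable of $b_r$, and if we
put $u_r'=u_rb_r$, this becomes
\begin{equation}\label{eq:eta}
\eta_{12}=(u_1'u_2'-u_1u_2)b_3-(u_1'u_2+u_1u_2').
\end{equation}
We show that, after renumbering, this holds with fixed $u_1,u_2$ wherever
$\rho=1$.

Let $b_3$ be an edge. Then $\rho$ is a signed product of the four unused
variables, and each monomial of $\gamma_i$ contains exactly two of them. Fix
their values with $\rho=1$. Each $\gamma_i$ becomes a linear form with values
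$\pm1$, that is, a signed variable $u_i$. By Lemma~\ref{l:three}(b), the $u_i$
belong to different edges. The first summand of \eqref{eq:eta} has degree $4$,
so it does not depend on the values fixed. It determines $u_1u_2$ up to
replacement by $-u_1'u_2'$, and likewise for the pairs $13$ and $23$. One
replacement would force all three. This is impossible, because
$(u_1u_2)(u_1u_3)(u_2u_3)=1$.

Let $b_3$ be a $4$-cycle. Then $\rho=yy'b$, where $y,y'$ are the unused
variables and $2b$ is again a negative $4$-cycle. Expand $\gamma_i$ in the
variables of $b_1,b_2$. The coefficient of a nonconstant monomial is a form
$f=f_0+yf_1+y'f_2+yy'f_3$ of degree at most $2$ with $f=\rho f$. So $f_0=bf_3$
and $f_2=bf_1$. The product of $b$ with a nonzero constant or linear form has
degree at least $2$. Hence $f$ is a constant multiple of $yy'+b$. Where
$\rho=1$, the part of $\gamma_i$ that depends on the variables of $b_1,b_2$ is
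therefore $yy'$ times a fixed linear form, which must be zero or a signed
variable. By Lemma~\ref{l:three}(b), we may assume $\gamma_1=yy'u_1$ and
$\gamma_2=yy'u_2$.

In both cases, the coefficient of $u_1'u_2$ in $\eta_{12}$ is a quadratic form
in the six variables outside $b_1,b_2$, and it equals $-1$ wherever $\rho=1$.
But a quadratic form is orthogonal to $1+\rho$.
\end{proof}

\subsection{Existence of a double block}\label{s:3}

In this subsection we suppose that all blocks are single. By
Lemma~\ref{l:ten}, $\lambda_T\in\{4,6,8\}$. The link of a pair $P$ has $20$
triangles, $30$ edges, and $11$ vertices. If $r$ vertices have degree $8$,
then $8-2r$ have degree $6$ and $r+3$ have degree $4$. Call the vertices of
degree $4$ \emph{small}, and the others \emph{big}. The cycle around a small
vertex is negative. A big vertex with a $4$-cycle around it has exactly two
such cycles, of opposite signs.

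An edge $e$ is \emph{common} to vertices $k,l$ if $e\cup k$ and $e\cup l$ are
triangles. Let $\sigma(e)$ be the product of their coefficients. If $k,l$ are
opposite in a $4$-cycle around $v$, we get two common edges at $v$, and the
product of their $\sigma$'s is the sign of the cycle.

\begin{lemma}\label{l:sign}
If $\sigma$ takes both values on the common edges of $k,l$, then it sums to zero.
\end{lemma}
\begin{proof}
Let $u=\chi g_P$, and let $t,t'$ be its terms for $e\cup k$ and $e\cup l$. They
have degree $8$, while $\deg u^2\le6$. So
\[
0\le\E\,(u+6)(u-2)(1-t)(1-t')=8-4-4+2\sigma(e)\sum_{e'}\sigma(e').\qedhere
\]
\end{proof}

\begin{lemma}\label{l:pair}
Let $\mu$ be the number of edges between small vertices. We have $r\le3$, and
if $r=3$, then $\mu\le3$. If $r=\mu=3$, then exactly two vertices have odd
cycles around them, and they are not adjacent. In this case there is exactly
one positive $4$-cycle around a vertex, and these two vertices are opposite in it.
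\end{lemma}
\begin{proof}
Let $r\ge3$. If the three vertices of a triangle have degree $4$, then the
triangles through them form an octahedron with the opposite face removed.

\emph{There is no octahedron.} Suppose that an octahedron $O$ shares $s$
vertices with the set $R$ of the other $12$ triangles. Each shared vertex has
degree $4$ in $R$, so $s\le r\le4$. There are $5+s$ vertices in $R$. If
$s\le3$, none has degree $8$ in $R$, and $s=r$. The degrees in $R$ sum to
$36$. So either $s=3$ and they are $6,6,4,\ldots,4$, or $s=4$ and all are $4$.

A triangle of $R$ with three vertices of degree $4$ would give a second
octahedron, since a vertex of the missing face also has degree $4$. This would
leave a tetrahedron, and hence odd degrees. So $s=3$, and each triangle of $R$
contains exactly one of the two vertices of degree $6$. Thus $R$ is a double
cone over a $2$-regular graph on six vertices. An even number of these six
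have positive cycles in $R$, because $\sigma$ changes sign an even number of
times.

Opposite vertices $k,l$ of $O$ have cycles of equal sign in $O$. Otherwise
their four common edges in $O$ have $\sigma$-sum $\pm2$, and
Lemma~\ref{l:sign} requires common edges in $R$. These can only be the two
edges from a common neighbor $v$ to the apexes, and they have equal $\sigma$.
Then $v$ has a positive cycle, so it is shared, and $kv$ lies in four
triangles, which is impossible. Hence the total number of positive $4$-cycles
is even. But it equals $s=3$.

\emph{Paths.} No triangle has three small vertices. Indeed, one of them and its
opposite in the incomplete octahedron have three common edges with alternating
$\sigma$, and Lemma~\ref{l:sign} would supply the missing face. So a component
of the graph on the small vertices is a path or a cycle, all of whose vertices
are adjacent to two big \emph{poles}. For an isolated vertex, choose either
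opposite pair of its neighbors as poles.

There are $18-4r+\mu$ edges between big vertices, so $\mu\le4$. Since $\sigma$
alternates, a cycle would have length $4$ and give an octahedron. Thus there
are $r+3-\mu$ paths. A path with $s$ vertices meets $2s+2$ triangles. They are
bounded by a closed walk $k,c,l,d$, where $k,l$ are the poles; call the big
vertices $c,d$ the \emph{ends}. If $c=d$, the path is \emph{closed}. Then there
is a $4$-cycle of sign $(-1)^s$ around $c$, and $s\ne1,3$. In particular, no
$4$-cycle around a big vertex contains three small vertices. Counting
triangles, we find that $8-4r+2\mu$ of them have no small vertex.

\emph{The case $r=4$.} Here $\mu=4$, and the three boundary walks cover each
edge between the four big vertices twice. A big vertex has degree
$6+\sum(s-1)=8$, summed over the paths of which it is a pole. So the pole pairs
of the paths with $s>1$ form a perfect matching. The walks of these two or three
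paths avoid both edges of the matching, and one remaining walk cannot cover
both twice.

\emph{The case $r=3$, $\mu=4$.} The five big vertices are pairwise adjacent, so
each has $2$ or $4$ small neighbors. There are two paths, of sizes $3,3$ or
$4,2$. A path of size $3$ gives $3,3,1,1,0$ neighbors to the big vertices, and
two such lists cannot sum to positive even numbers. A path of size $2$ must
avoid the poles of a path of size $4$. So it is closed, and by parity both are
closed. The four remaining triangles then form a tetrahedron, and both paths end
at the fifth big vertex. This vertex has two positive $4$-cycles, a
contradiction.

\emph{The case $r=\mu=3$.} An odd number of the three paths have even size. So
some $k,l$ are the poles of an odd number of even paths. They have an odd
number of common edges with a small vertex. By Lemma~\ref{l:sign}, they also
have a common edge $cd$ with $c,d$ big. The two triangles without small
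vertices are thus $kcd$ and $lcd$. Let $z$ be the fifth big vertex.

Take an even path with poles $k,l$. If $c$ were its end, there would be a
$4$-cycle through $k,d,l$ around $c$, and the other $4$-cycle around $c$ would
contain three small vertices. The same holds for $d$. So the path is closed at
$z$ and gives a positive $4$-cycle in which $k,l$ are opposite.

The negative $4$-cycle around $z$ must be $(c,v,d,v')$ with $v,v'$ small. Their
paths have poles $c,d$ and an end $z$. They are different, since a closed path
of size at most $3$ gives a positive cycle. Their other ends are $k$ and $l$,
because the edges $kc$ and $lc$ need second triangles. So $k$ and $l$ are not
adjacent and have two odd cycles each, while $c$ and $d$ have one cycle each.
\end{proof}

\begin{lemma}\label{l:exists}
There is a double block.
\end{lemma}
\begin{proof}
Otherwise there are $156$ single blocks, and Lemma~\ref{l:block}(b) gives
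$\sum_T\lambda_T^2\ge156\cdot60$. The squared degrees in the link of a pair sum
to $336+8r$. The mean of this over the $78$ pairs is at least
$3\cdot156\cdot60/78=360$. By Lemma~\ref{l:pair}, $r=3$ for every pair.

So $78\cdot6/3=156$ triples have $\lambda_T=4$. Each lies in four of the
$156\cdot5/2=390$ sets $U$ that are contained in blocks. If $U$ contains $s_U$
such triples, then
\[
\sum_P\mu=\sum_U\binom{s_U}2\ge\sum_U(s_U-1)=624-390=3\cdot78 .
\]
Hence $\mu=3$ for every pair.

Take a triple $T$ whose link contains a positive $4$-cycle, and an edge $kl$ of
that cycle. By Lemma~\ref{l:pair}, for each $i\in T$ one of the triples
$(T\setminus i)\cup k$ and $(T\setminus i)\cup l$ has an odd cycle in its link.
Two values of $i$ give the same letter. Say $T=\{1,2,3\}$ and the triples are
$23k$ and $13k$. In the link of the pair $3k$, the vertices $1$ and $2$ are
adjacent and both have odd cycles around them. This contradicts
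Lemma~\ref{l:pair}.
\end{proof}

\subsection{From one double block to all blocks}\label{s:4}

\begin{lemma}\label{l:double}
A double block $S$ contains exactly two full triples, and they share one
coordinate. Its other triples have $\lambda_T=4$.
\end{lemma}
\begin{proof}
For a pair $p\subset S$, put $\beta_p=\chi h^S_p=g_{S\setminus p}-a_Sx^p$. Its
values are divisible by $4$. By \eqref{eq:spread} and Lemmas~\ref{l:ten}
and~\ref{l:two}, a nonzero $\beta_p$ is a positive $4$-cycle, or has weight
$6$, or is \emph{full}, that is, consists of four double edges. A full
$\beta_p$ is $\pm4$ on all light faces and $0$ or $\pm8$ on the heavy ones,
since $\chi g_{S\setminus p}\ne-10$. The weights sum to $\nu_3=32$. If there is
no $4$-cycle, they must be $16$ and $16$, and Lemma~\ref{l:block}(a) finishes
the proof.

Suppose, after a translation, that $\beta_p=(y_1+y_2)(y_3+y_4)$. Let $R$ be the
other four coordinates, and restrict to $y_1=y_2$, $y_3=y_4$. Here
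$\beta_p=\pm4$, and $y^R$ decides whether a face is light or heavy. By
Lemmas~\ref{l:block}(a) and~\ref{l:three}(b), exactly one other $\beta_q$ is
nonzero on each face, and it equals $\pm4$. The pair $q$ misses $p$ on light
faces and meets $p$ on heavy ones. So each restricted $\beta_q$, $q\ne p$,
equals $\pm y^R$ times itself, and has only monomials with two variables from
$R$. If it is nonzero, then $\beta_q$ is full or is a $4$-cycle on $R$.

A positive $4$-cycle is nonzero on half of one parity class of its variables.
So the heavy faces give two $4$-cycles $\beta_q,\beta_{q'}$ on $R$. Starting
from $q$ instead, we find a second $4$-cycle $\beta_{p'}$ on $y_1,\ldots,y_4$,
supported on the same parity class as $\beta_p$.

If some $\beta_r$ were full, then by Lemma~\ref{l:block}(a) the four pairs
$p,p',q,q'$ would lie in the triple $S\setminus r$. So none is full, and the
light faces give two more $4$-cycles $\beta_r,\beta_{r'}$ on $R$. Each is
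nonzero together with $\beta_p$ on a light face, and likewise with
$\beta_{p'}$. So $p\cup p'$ and $r\cup r'$ are disjoint, which is impossible in
a $5$-set.
\end{proof}

\begin{lemma}\label{l:all}
The coordinates split into one coordinate $\infty$ and six pairs
$F_1,\ldots,F_6$ such that the $15$ sets $\infty\cup F_j\cup F_k$ are double
blocks. Every other block takes one coordinate from each of five pairs, and
each pair is missed by some such block.
\end{lemma}
\begin{proof}
By Lemmas~\ref{l:exists} and~\ref{l:double}, there is a full triple $T$. Let
its edges be $F_1,\ldots,F_5$, and write $g_T=2(t_1+\cdots+t_5)$ accordingly.
The block $T\cup F_j$ contains a second full triple $T_j=F_j\cup c_j$, where
$c_j\in T$.

We claim that $F_k$ is an edge of the link of $T_j$ for all $k\ne j$. Otherwise
there is, say, a double block $T_5\cup kl$ with $k\in F_1$ and $l\in F_2$. Put
$c=c_5$. The form
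$4\chi h^T_{T\setminus c}=\sum_{S\cap T=c}a_Sx^{S\setminus c}$ vanishes
whenever at least four of the $t_j$ are equal, since then $m^T\in\{0,4\}$.
Rewrite it in the $t_j$ and one variable from each $F_j$, including $x_k$ and
$x_l$. The coefficient of $x_kx_l$ is $\psi_3t_3+\psi_4t_4+\psi_5t_5$, where
$\psi_j(t_1,t_2)$ comes from the blocks containing $F_j$. For any $t_1,t_2$ we
may take $t_3=t_4=t_5=t_1$, so $\psi_3+\psi_4+\psi_5=0$. Hence $ckl\cup F_3$ or
$ckl\cup F_4$ is a block, and $ckl$ is full by Lemma~\ref{l:double}. But the
block $T\cup F_1$ contains $c$ and $k$ and not $l$. This proves the claim.

The block $T_j\cup F_k$ contains two coordinates of $T_k$, so $c_j=c_k$. Call
this coordinate $\infty$, and put $F_6=T\setminus\infty$. The $15$ double
blocks exhaust $\lambda_\infty=60$ and each $\lambda_{F_j}=20$. The other
blocks have total weight $96$, and those meeting a given $F_j$ weigh
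$2\cdot40<96$.
\end{proof}

\section{A representation of the array}\label{s:rep}

Let $u_j,v_j$ be the variables of $F_j$, and put $t_j=u_jv_j$ and
$\tau=t_1\cdots t_6$. By Lemma~\ref{l:all},
\begin{equation}\label{eq:rep}
32\varphi-6=2\tau Q(t)+x_\infty\tau\sum_{j=1}^6\psi_j(t)\prod_{k\ne j}v_k ,
\end{equation}
where $Q=\sum_{j<k}\pm t_jt_k$, and each $\psi_j$ is not identically zero and
does not depend on $t_j$.

Fix $t$. The last summand changes sign with $x_\infty$, and $C$ has no adjacent
points. So either $\tau Q=-3$ and this summand is $0$, or $\tau Q=5$ and it is
always $\pm16$. In the second case exactly one $\psi_j(t)$ is nonzero, since
the linear form $\sum\psi_jv_j$ has constant absolute value.

Put $D=\{t:\tau Q=5\}$. As $\E\tau Q=0$, we have $|D|=24$. This is the
OA$(24,6,2,3)$ of \cite{Tar}, whose uniqueness is known (see \cite{KV}).

\begin{pro}\label{p:D}
There is a form $Q=\sum_{j<k}\pm t_jt_k$ with $\tau Q\in\{5,-3\}$. The set $D$
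is unique up to equivalence and induces $12$ disjoint edges. The group
$\Aut(D)$ is transitive on $D$ and on its complement. The stabilizer of $t$
permutes the coordinates as the automorphism group of a graph $\Gamma_t$. For
$t\in D$, this is a wheel with five spokes, whose hub is the direction of the
edge through $t$. For $t\notin D$, it is a triangle with a pendant edge at
each vertex.
\end{pro}
\begin{proof}
Join $j$ and $k$ in $\Gamma_t$ if their term in $\tau Q$ is positive at $t$.
Negating $t_j$ changes $\tau Q$ to $4\deg j-10-\tau Q$. For $t\in D$, there are
$10$ edges and the degrees are $5$ or $3$. So they are $5,3,3,3,3,3$, which
gives the wheel. For $t\notin D$, there are $6$ edges and the degrees are
$3,3,3,1,1,1$, which gives the second graph.

The pair $(t,\Gamma_t)$ determines $\tau Q$. So the equivalences between two
such sets that send $t$ to $t'$ correspond to the isomorphisms
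$\Gamma_t\to\Gamma_{t'}$.

For existence, let $\Gamma_{(1,\ldots,1)}$ be the wheel with hub $1$. Since
$\tau Q$ is even, take $t_1=1$. If $d$ other coordinates are negative, then
$Q=5-2d$ for $d=0,1,4,5$, and $Q=5-2d\pm4$ for $d=2,3$. In every case
$\tau Q\in\{5,-3\}$.
\end{proof}

Thus $C=C_s$ for some assignment $s$ of signs to the $12$ edges of $D$, where
\begin{equation}\label{eq:Cs}
C_s=\Bigl\{x:\ t\in D,\ \ x_\infty\tau\prod_{k\ne j}v_k=s(e)\Bigr\},
\end{equation}
$e$ is the edge through $t$, and $j$ is its direction. Conversely, every $C_s$
satisfies \eqref{eq:rep} with $\psi_j=16s(e)$ on the edges of direction $j$ and
$\psi_j=0$ elsewhere. The right side is a form of degree $8$, so $C_s$ is an
OA$(1536,13,2,7)$. This is the construction of Fon-Der-Flaass \cite{FDF1}, with
the switching of \cite{VF}.

\section{Results of the classification}\label{s:res}

\begin{theorem}[Krotov \cite{K13}]\label{th}
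Up to equivalence, exactly one OA$(1536,13,2,7)$ exists. It has $480$
automorphisms. They have two orbits of size $48$ and six of size $240$ on the
array. On the complement, they have $2$, $4$, $18$, and $4$ orbits of sizes
$48$, $80$, $240$, and $480$, respectively. The kernel consists of four
translations, of weights $0$, $6$, $7$, and $13$.
\end{theorem}
\begin{proof}
\emph{Uniqueness.} Let $N$ be the group of order $2^{13}$ generated by negating
$x_\infty$, negating both $u_k$ and $v_k$, and exchanging $u_k$ with $v_k$. Its
elements fix $t$ and act by $x_\infty\mapsto\varepsilon_\infty x_\infty$ and
$v_k\mapsto\varepsilon_kt_k^{\alpha_k}v_k$, with signs $\varepsilon$ and
$\alpha_k\in\{0,1\}$. Such an element multiplies $s(e)$ by
$\varepsilon_\infty\prod_{k\ne j}\varepsilon_kt_k^{\alpha_k}$.

Suppose that all these factors are $1$. Every direction $j$ occurs, and $D=-D$.
Comparing $e$ with $-e$ shows that $\sum_{k\ne j}\alpha_k$ is even for each
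$j$. So all $\alpha_k=0$, and then all the $\varepsilon$ are equal. Thus the
stabilizer of $s$ in $N$ is $\{\pm\mathrm{id}\}$, and the $2^{12}$ arrays $C_s$
form one orbit.

\emph{The group.} Take $s\equiv1$. An automorphism of $C$ permutes the blocks,
so it fixes the coordinate $\infty$ and permutes the pairs $F_j$. This gives a
homomorphism $\Aut(C)\to\Aut(D)$ with kernel $\{\pm\mathrm{id}\}$. It is
surjective: by \eqref{eq:Cs}, the automorphism
$t_j\mapsto\varepsilon_jt_{\pi(j)}$ of $D$ has the lift
\[
x_\infty\mapsto x_\infty,\qquad v_j\mapsto\delta v_{\pi(j)},\qquad
u_j\mapsto\delta\varepsilon_ju_{\pi(j)},\qquad\text{where }
\delta=\varepsilon_1\cdots\varepsilon_6 .
\]
Hence $|\Aut(C)|=2\cdot24\cdot10=480$.

\emph{The orbits.} An automorphism fixing $t$ preserves its parity, so
$\delta=1$, and the lift just permutes the $v_j$. An orbit of size $n$ of
$\Aut(\Gamma_t)$ on the words $v\in\{\pm1\}^6$, taken with $x_\infty=1$,
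therefore gives one orbit of $\Aut(C)$. Its size is $2\cdot24n$ if $t\in D$,
and $2\cdot40n$ otherwise.

For the wheel, the parity of $v$ on the rim decides membership in $C$. The rim
words of either parity form orbits of sizes $1,5,5,5$, and the hub has two
values. So we get two orbits of size $48$ and six of size $240$ in $C$, and the
same numbers outside $C$.

For the second graph, the group permutes the three pendant edges arbitrarily,
and each edge has four states. There are $4$, $12$, $4$ orbits of sizes $1$,
$3$, $6$. They give $4$, $12$, $4$ orbits of sizes $80$, $240$, $480$ outside $C$.

\emph{The kernel.} A translation $t_j\mapsto\varepsilon_jt_j$ preserves
$\tau Q$ if and only if $\delta\varepsilon_j\varepsilon_k=1$ for all $j\ne k$,
that is, if and only if it is $t\mapsto\pm t$. The four preimages negate no
variables, all $u_j$, all $v_j$ and $x_\infty$, and all variables.
\end{proof}

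\section{Conclusions and open problems}

All assertions of the uniqueness theorem follow from the shape of the Fourier
support. The proof also explains why the $2^{12}$ switched arrays are
equivalent, which was noted in \cite{K13} as a consequence of the search: each
switching is realized by an element of $N$.

The equality $\lambda_P=20$ relied on the inequality $9<11$ between degrees.
For OA$(2048,14,2,7)$, the corresponding forms are quartic in $12$ variables,
so this argument fails. It would be interesting to find a replacement for it,
and to know whether the counting in Lemma~\ref{l:block} restricts other arrays
on the Friedman bound.

\begin{thebibliography}{99}
\bibitem{Bie} J.~Bierbrauer, Bounds on orthogonal arrays and resilient
functions, J. Comb. Des. 3 (1995) 179--183.
\bibitem{FDF1} D.~G. Fon-Der-Flaass, Perfect $2$-colorings of a hypercube,
Sib. Math. J. 48 (2007) 740--745.
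\bibitem{FDF2} D.~G. Fon-Der-Flaass, A bound on correlation immunity,
Sib. Elektron. Mat. Izv. 4 (2007) 133--135.
\bibitem{FDF3} D.~G. Fon-Der-Flaass, Perfect colorings of the $12$-cube that
attain the bound on correlation immunity, Sib. Elektron. Mat. Izv. 4 (2007)
292--295.
\bibitem{Fri} J.~Friedman, On the bit extraction problem, in: Proc. 33rd IEEE
Symposium on Foundations of Computer Science, 1992, pp. 314--319.
\bibitem{Kha} A.~V. Khalyavin, Estimates of the capacity of orthogonal arrays
of large strength, Mosc. Univ. Math. Bull. 65 (2010) 130--131.
\bibitem{K13} D.~S. Krotov, On the OA(1536,13,2,7) and related orthogonal
arrays, Discrete Math. 343 (2020) 111659.
\bibitem{K12} D.~S. Krotov, Equitable $[[2,10],[6,6]]$-partitions of the
$12$-cube, arXiv:2012.00038.
\bibitem{KV} D.~S. Krotov, K.~V. Vorob'ev, On unbalanced Boolean functions with
best correlation immunity, Electron. J. Comb. 27(1) (2020) P1.45.
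\bibitem{Pot} V.~N. Potapov, On perfect $2$-colorings of the $q$-ary $n$-cube,
Discrete Math. 312 (2012) 1269--1272.
\bibitem{Tar} Y.~Tarannikov, On resilient Boolean functions with maximal
possible nonlinearity, Cryptology ePrint Archive 2000/005.
\bibitem{VF} K.~V. Vorob'ev, D.~G. Fon-Der-Flaass, On perfect $2$-colorings of
the hypercube, Sib. Elektron. Mat. Izv. 7 (2010) 65--75.
\end{thebibliography}

\end{document}
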